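\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\avg}[1]{\langle #1 \rangle}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cov}{\operatorname{Cov}}

\begin{document}
\title{Local fields of spin glasses and Mehler's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chatterjee's theorem that the quenched law of a local field in the high temperature Sherrington-Kirkpatrick model is close to a mixture of two Gaussians. An exact second moment computation, based on Mehler's formula, takes the place of Stein's method and of Gaussian interpolation. The proof needs only the second moment of the overlap. It also lowers the mean square error for bounded measurable test functions from $N^{-1/2}$ to $N^{-1}$, which cannot be improved in general.
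\end{abstract}

\maketitle

\section{Introduction and results}\label{intro}

\subsection{The Sherrington-Kirkpatrick model}
Fix $\beta>0$ and $h\in\rr$. Take independent standard Gaussian variables $(g_{ij})_{1\le i<j\le N}$, the `disorder', and put $g_{ji}=g_{ij}$. The Gibbs measure of the Sherrington-Kirkpatrick (SK) model \cite{sk75} gives each $\sigma\in\{-1,1\}^N$ a mass proportional to
\begin{equation}\label{gibbs}
\exp\biggl(\frac{\beta}{\sqrt N}\sum_{i<j}g_{ij}\sigma_i\sigma_j+h\sum_{i}\sigma_i\biggr).
\end{equation}
We write $\avg{\cdot}$ for the average over independent samples $\sigma^1,\sigma^2,\ldots$ from this measure, and $\ee$ for the expectation over the disorder and any auxiliary variables. The letter $z$ always denotes a standard Gaussian variable independent of everything else, and $\ee_z$ integrates $z$ alone.

At high temperature the overlap $R_{12}=N^{-1}\sum_i\sigma_i^1\sigma_i^2$ is nearly constant. Chatterjee \cite{chatterjee10} expresses this by the condition that, for some $q=q(\beta,h)<1$ and all $N$,
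\begin{equation}\label{high}
\ee\avg{(R_{12}-q)^4}\le \frac{C(\beta,h)}{N^2}.
\end{equation}
Such a $q$ is nonnegative, because $\avg{R_{12}}=N^{-1}\sum_i\avg{\sigma_i}^2\ge0$. The condition holds for all $h$ when $\beta<1/2$ (Talagrand \cite{talagrand11}, Theorem 1.4.1). For recent progress on the whole region bounded by the de Almeida-Thouless line, see Lopatto \cite{lopatto26} and Kusuoka and Nakajima \cite{kn26}. None of these results enters our proofs: as in \cite{chatterjee10}, the concentration of the overlap is the hypothesis.

\subsection{The local fields and the TAP equations}
From now on, fix $q\in[0,1)$ and let
\[
w(t)=\cosh(\beta t+h),\qquad \tau(t)=\tanh(\beta t+h),\qquad v(t)=t-\beta(1-q)\tau(t).
\]
The local field at site $i$, and its average with the Onsager correction, are
\[
\ell_i=\frac1{\sqrt N}\sum_{j\ne i}g_{ij}\sigma_j,\qquad
r_i=\frac1{\sqrt N}\sum_{j\ne i}g_{ij}\avg{\sigma_j}-\beta(1-q)\avg{\sigma_i}.
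\]
The equations of Thouless, Anderson and Palmer (TAP) \cite{tap77} assert that $\avg{\sigma_i}\approx\tau(r_i)$. Talagrand \cite{talagrand03} first proved them at high temperature. Later proofs include those of Chatterjee \cite{chatterjee10} and W.-K.~Chen \cite{chen13}, which pass through the law of $\ell_i$, and the dynamical proof of Adhikari, Brennecke, von Soosten and Yau \cite{abvy21}.

Given the other spins, $\sigma_i$ has mean $\tau(\ell_i)$. Consequently
\begin{equation}\label{callen}
\avg{\sigma_i}=\avg{\tau(\ell_i)}\quad\text{and}\quad r_i=\avg{v(\ell_i)}.
\end{equation}
Thus $r_i$ is itself the Gibbs average of a fixed function of $\ell_i$. This is all that we shall need to know about it.

\subsection{Mixture Gaussians}
Let $\phi_{\mu,s}$ be the Gaussian density with mean $\mu$ and variance $s\in(0,1]$. Let $M_{\mu,s}$ be the probability measure with density proportional to $w\phi_{\mu,s}$, so that the integral of a function $u$ against it is
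\begin{equation}\label{mdef}
M_{\mu,s}(u)=\frac{\ee_z\,(uw)(\mu+\sqrt s\,z)}{\ee_z\, w(\mu+\sqrt s\,z)}.
\end{equation}
Completing the square gives
\[
e^{\pm(\beta t+h)}\phi_{\mu,s}(t)=e^{\beta^2s/2}\,e^{\pm(\beta\mu+h)}\phi_{\mu\pm\beta s,s}(t).
\]
Adding the two identities shows that $M_{\mu,s}$ has the density
\begin{equation}\label{mix}
p\,\phi_{\mu+\beta s,s}+(1-p)\,\phi_{\mu-\beta s,s},\qquad p=\frac{e^{\beta\mu+h}}{2\cosh(\beta\mu+h)},
\end{equation}
whose mean is $\mu+\beta s\tau(\mu)$. Subtracting them and integrating evaluates $M_{\mu,s}(\tau)$. We obtain
\begin{equation}\label{means}
M_{\mu,s}(\tau)=\tau(\mu),\qquad M_{\mu,s}(v)=\mu+\beta\bigl(s-(1-q)\bigr)\tau(\mu).
\end{equation}
The representation \eqref{mix} and the first identity in \eqref{means} are from \cite{chatterjee10}. We also need the following routine fact, which is checked at the end of the paper.

\begin{lmm}\label{lip}
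If $u$ is measurable and $|u|\le1$, then for all $\mu,\mu'\in\rr$ and $s\in(0,1]$,
\[
|M_{\mu,s}(u)-M_{\mu',1-q}(u)|\le C(\beta,q)\bigl(|\mu-\mu'|+|s-(1-q)|\bigr).
\]
\end{lmm}

\subsection{Limit law for the local fields}
Let $\nu_i=M_{r_i,1-q}$. By \eqref{mix}, this is the random mixture of two Gaussians that appears in \cite{chatterjee10}.

\begin{thm}\label{mainthm}
Let $\beta>0$, $h\in\rr$ and $q\in[0,1)$. For all $1\le i\le N$ and all bounded measurable $u:\rr\to\rr$,
\[
\ee\biggl(\avg{u(\ell_i)}-\int_\rr u\,d\nu_i\biggr)^2\le C(\beta,h,q)\,\|u\|_\infty^2\biggl(\ee\avg{(R_{12}-q)^2}+\frac1{N^2}\biggr).
\]
In particular, under \eqref{high} the left side is at most $C(\beta,h)\|u\|_\infty^2/N$.
\end{thm}

\noindent The second assertion follows from the first by the Cauchy-Schwarz inequality. It contains Theorem 1.1 of \cite{chatterjee10}, which has the same hypothesis and the bound $C(\beta,h)\|u\|_\infty^2/\sqrt N$. Chatterjee suspected that this rate was not sharp, but remarked that improving it by his argument seemed to call for a smooth $u$. Theorem \ref{mainthm} shows that the better rate holds without smoothness. As in \cite{chatterjee10}, the TAP equations follow at once.

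\begin{cor}\label{tap}
Under \eqref{high}, for every $1\le i\le N$,
\[
\ee\bigl(\avg{\sigma_i}-\tanh(\beta r_i+h)\bigr)^2\le \frac{C(\beta,h)}{N}.
\]
\end{cor}
\begin{proof}
Take $u=\tau$ in Theorem \ref{mainthm}, and use \eqref{callen} and \eqref{means}.
\end{proof}

\noindent This is the order obtained by Talagrand (\cite{talagrand03}, Theorem 2.4.20).

\subsection{Earlier proofs}
We know of two approaches to the limit law. Chatterjee's is designed to avoid removing a spin. It solves a Stein equation for the mixtures and bounds the derivatives of the solution in both the variable and the parameter. It then differentiates Gibbs averages, $r_i$ among them, with respect to the disorder. The resulting terms are controlled by an integration by parts identity, a series of replica estimates and an inductive moment bound.

The other approach is the cavity method \cite{mpv87, talagrand11}. Extending a result of Talagrand (\cite{talagrand11}, Theorem 1.7.11), W.-K.~Chen \cite{chen13} proves a central limit theorem for the cavity field by repeated differentiation along a Gaussian interpolation, and deduces the law of the local field from it. For $\beta<1/2$ and smooth $u$, he bounds the $2k$th moment of the error by $O(N^{-k})$. The constant depends on the derivatives of $u$, so this does not give the theorem of \cite{chatterjee10}. Y.~Chen and Fierro \cite{cf26} have recently carried the method over to the Ghatak-Sherrington model.

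Our plan is that of \cite{chen13, cf26}: remove a spin, approximate the cavity field, and put the spin back. Locating $r_i$ by means of the test functions $t$ and $\tau(t)$ is also not new; see Section 3 of \cite{cf26}. The simplification has two sources. First, the interpolation argument is replaced by Lemma~\ref{proj} below, which is valid for every square integrable function. Second, Jensen's inequality transfers the concentration of the overlap to the smaller system and disposes of the denominator. Hence we need no higher moments, and no comparison between the values of $q$ at two temperatures. No Gibbs average is differentiated in the proof of Theorem~\ref{mainthm}. We do not recover the higher moment bounds of \cite{chen13}.

\subsection{Mehler's formula and the Projection Lemma}
Suppose that $\ee F(z)^2<\infty$, and let $a_0,a_1,\ldots$ be the coefficients of $F$ in the orthonormal basis of Hermite polynomials, so that $\sum_ka_k^2=\ee F(z)^2$. Mehler's formula says that if $X$ and $Y$ are jointly Gaussian with mean $0$, variance $1$ and correlation $t\in[-1,1]$, then
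\begin{equation}\label{mehler}
\ee\bigl(F(X)F(Y)\bigr)=K(t):=\sum_{k\ge0}a_k^2\,t^k
\end{equation}
(see \cite{nualart06}, Section 1.1). This classical identity is the only outside result that we use. It gives our main tool in a few lines.

\begin{lmm}\label{proj}
Let $\avg{\cdot}_0$ denote the average over independent samples $x,x^1,x^2$ from a fixed, finitely supported probability measure on the unit sphere of $\rr^n$. Let $m=\avg{x}_0$, and let $\xi$ be a standard Gaussian vector in $\rr^n$. If $\ee F(z)^2<\infty$ and $q\in[0,1)$, then
\begin{multline*}
\ee\Bigl(\avg{F(\xi\cdot x)}_0-\ee_zF\bigl(\xi\cdot m+\sqrt{1-|m|^2}\,z\bigr)\Bigr)^2\\
\le\frac{4\,\ee F(z)^2}{(1-q)^2}\,\avg{(x^1\cdot x^2-q)^2}_0.
\end{multline*}
\end{lmm}
\begin{proof}
For fixed $x$, both arguments of $F$ are standard Gaussian variables. Expand the square using independent copies of $x$ and $z$. By \eqref{mehler}, the left side equals
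\begin{equation}\label{exact}
\avg{K(x^1\cdot x^2)}_0-2\avg{K(x\cdot m)}_0+K(|m|^2).
\end{equation}
The three arguments of $K$ all have average $|m|^2$, so \eqref{exact} is unchanged when an affine function is subtracted from $K$. Subtract the tangent line at $q$. For $k\ge2$,
\[
t^k-q^k-kq^{k-1}(t-q)=(t-q)^2\sum_{j=1}^{k-1}j\,q^{j-1}t^{k-1-j},
\]
as one sees by differentiating $(t^k-q^k)/(t-q)=\sum_{j=0}^{k-1}q^jt^{k-1-j}$ in $q$. Since $\sum_{j\ge1}jq^{j-1}=(1-q)^{-2}$, it follows that for $|t|\le1$,
\[
|K(t)-K(q)-K'(q)(t-q)|\le\frac{\ee F(z)^2}{(1-q)^2}\,(t-q)^2.
\]
Apply this to the three terms of \eqref{exact}, and note that by Jensen's inequality
\begin{equation}\label{jensen}
(|m|^2-q)^2\le\avg{(x\cdot m-q)^2}_0\le\avg{(x^1\cdot x^2-q)^2}_0.
\end{equation}
This gives the stated bound.
\end{proof}

Studying a random projection through two independent samples is a standard device; see Diaconis and Freedman \cite{df84} and Reeves \cite{reeves17} for the case $q=0$. The closest statement that we know is due to Wee and Tatikonda \cite{wt23}. Using Stein's method, they treat $q\ge0$ and projections of any fixed dimension, for bounded Lipschitz functions and with a slower rate. Hermite expansions are likewise a familiar tool for empirical distributions of correlated Gaussian variables \cite{kabluchko10, dr12}. The point of Lemma \ref{proj} is to compare with the variance $1-|m|^2$ rather than $1-q$. With this choice a single function $K$ governs all three terms in \eqref{exact}, and the first order errors cancel exactly.

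\subsection{Optimality of the rate}
The next result is not needed for Theorem \ref{mainthm}. Since \eqref{high} holds for $h=0$ and small $\beta$, it shows that the order $1/N$ is in general the best possible.

\begin{prop}\label{lower}
Let $h=0$ and $u(t)=1/\cosh(\beta t)$. There is a constant $c(\beta)>0$ such that for all $N\ge2$ and $1\le i\le N$,
\[
\ee\biggl(\avg{u(\ell_i)}-\int_\rr u\,d\nu_i\biggr)^2\ge\frac{c(\beta)}{N}.
\]
\end{prop}

\noindent Section \ref{outlines} describes the remaining arguments informally, and Section \ref{proofs} gives them in full.

\section{Proof outlines}\label{outlines}

\noindent{\it Sketch of the proof of Theorem \ref{mainthm}.}
Summing out the last spin presents the Gibbs measure as a cavity measure reweighted by $w(\ell_N)$. Because $w\ge1$, the overlap is concentrated under the cavity measure as well. By Lemma \ref{proj}, the cavity law of $\ell_N$ is then close to a Gaussian with some mean $\mu$ and a variance $s\approx1-q$. Reweighting gives $\avg{u(\ell_N)}\approx M_{\mu,s}(u)$. For $u=v$ this reads $r_N\approx\mu$, and so $M_{\mu,s}$ is close to $\nu_N$.

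\vskip.1in
\noindent{\it Sketch of the proof of Proposition \ref{lower}.}
When $h=0$ the measure $\nu_N$ is not random. On the other hand, the covariance of $\avg{u(\ell_N)}$ with $\sum_{j<N}g_{jN}^2$ stays away from zero, and this sum has variance of order $N$.

\section{Complete proofs}\label{proofs}
By symmetry we take $i=N$ and write $\ell=\ell_N$. We assume $N\ge2$, since Theorem \ref{mainthm} is trivial for $N=1$. The letter $C$ stands for constants depending only on $\beta$, $h$ and $q$. We write $\|Y\|_2=(\ee Y^2)^{1/2}$ and
\[
\delta=\bigl(\ee\avg{(R_{12}-q)^2}+N^{-2}\bigr)^{1/2}.
\]

\subsection{Some estimates}\label{estimates}
Put $n=N-1$ and
\[
\theta=\sqrt{n/N},\qquad x=\frac{(\sigma_1,\ldots,\sigma_n)}{\sqrt n},\qquad \xi=(g_{1N},\ldots,g_{nN}).
\]
Then $|x|=1$ and $\ell=\theta\,\xi\cdot x$. Let $\avg{\cdot}_0$ be the Gibbs average for the first $n$ spins obtained by deleting from \eqref{gibbs} the terms that contain $\sigma_N$. This measure is independent of $\xi$. Summing over $\sigma_N$ shows that for any function $f$ of the first $n$ spins,
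\begin{equation}\label{cavity}
\avg{f}=\frac{\avg{f\,w(\ell)}_0}{Z},\qquad Z:=\avg{w(\ell)}_0.
\end{equation}

Let $Q=(x^1\cdot x^2-q)^2$. Using \eqref{cavity} in each of the two replicas, together with $w\ge1$, we get $\avg{Q}\ge Z^{-2}\avg{Q}_0$. Now integrate over $\xi$ alone. The factor $\avg{Q}_0$ does not depend on $\xi$, and by Jensen's inequality
\[
\ee_\xi Z^{-2}\ge(\ee_\xi Z)^{-2}=\bigl(e^{\beta^2\theta^2/2}\cosh h\bigr)^{-2}.
\]
Since $|x^1\cdot x^2-R_{12}|\le2/N$, we conclude that
\begin{equation}\label{transfer}
\ee\avg{Q}_0\le e^{\beta^2}(\cosh h)^2\,\ee\avg{Q}\le C\delta^2.
\end{equation}

Next, define
\[
m=\avg{x}_0,\qquad \mu=\avg{\ell}_0=\theta\,\xi\cdot m,\qquad s=\theta^2(1-|m|^2).
\]
Every configuration has positive mass, so $|m|<1$ and $s\in(0,1]$. We have $|s-(1-q)|\le\bigl||m|^2-q\bigr|+1/N$, and hence by \eqref{jensen} and \eqref{transfer},
\begin{equation}\label{var}
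\|s-(1-q)\|_2\le C\delta.
\end{equation}
Finally, let $F$ be measurable with $|F(t)|\le(1+|t|)w(t)$, so that $\ee F(\theta z)^2\le C$. Put
\[
D(F)=\avg{F(\ell)}_0-\ee_zF(\mu+\sqrt s\,z).
\]
Condition on $(g_{jk})_{j<k\le n}$ and apply Lemma \ref{proj} to the function $t\mapsto F(\theta t)$. Taking expectations and using \eqref{transfer} gives
\begin{equation}\label{clt}
\|D(F)\|_2\le C\delta.
\end{equation}

\subsection{Proof of Theorem \ref{mainthm}}
First let $u$ be any measurable function with $|u(t)|\le1+|t|$. By \eqref{mdef} and \eqref{cavity},
\[
\avg{u(\ell)}-M_{\mu,s}(u)=\frac1Z\,D(uw)-\frac{M_{\mu,s}(u)}{Z}\,D(w).
\]
Both coefficients on the right are bounded by $C$. Indeed, $Z\ge w(\mu)\ge1$ by the convexity of $w$, while \eqref{mix} and $\beta>0$ give
\[
|M_{\mu,s}(u)|\le2+\beta+|\mu|\le Cw(\mu).
\]
Therefore \eqref{clt} yields
\begin{equation}\label{tilt}
\|\avg{u(\ell)}-M_{\mu,s}(u)\|_2\le C\delta.
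\end{equation}

Apply \eqref{tilt} to $v/(1+\beta)$. In view of \eqref{callen} and \eqref{means}, it says that
\[
\bigl\|r_N-\mu-\beta\bigl(s-(1-q)\bigr)\tau(\mu)\bigr\|_2\le C\delta.
\]
Since $|\tau|\le1$, it follows from \eqref{var} that $\|r_N-\mu\|_2\le C\delta$.

Now suppose that $|u|\le1$, as we may by scaling. The last bound, \eqref{var} and Lemma \ref{lip} give
\[
\|M_{\mu,s}(u)-M_{r_N,1-q}(u)\|_2\le C\delta.
\]
Adding this to \eqref{tilt} and squaring proves the theorem. \qed

\subsection{Proof of Proposition \ref{lower}}
We keep the notation of Subsection \ref{estimates}. When $h=0$, the symmetry $\sigma\mapsto-\sigma$ gives $r_N=0$, so $a:=\int u\,d\nu_N$ is a constant. Also $\avg{u(\ell)}=1/Z$ by \eqref{cavity}. Since $t\sinh t\ge\cosh t-1$,
\[
\xi\cdot\nabla_\xi Z=\avg{\beta\ell\sinh(\beta\ell)}_0\ge Z-1\ge0.
\]
The variable $Y=n-|\xi|^2$ has mean $0$ and variance $2n$. As a function of $\xi$, $1/Z$ is bounded and has a bounded gradient. Gaussian integration by parts, followed by the Cauchy-Schwarz inequality, therefore gives
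\[
\ee\bigl(Y(Z^{-1}-a)\bigr)=\ee\,\frac{\xi\cdot\nabla_\xi Z}{Z^2}\ge\ee\,\frac{Z-1}{Z^2}\ge\frac{(\ee Z-1)^2}{\ee\bigl((Z-1)Z^2\bigr)}.
\]
Here $\ee Z-1=e^{\beta^2\theta^2/2}-1\ge\beta^2/4$, and the denominator is at most $\ee Z^3\le\ee\cosh^3(\beta z)$. So the left side is at least some $b(\beta)>0$. By the Cauchy-Schwarz inequality again, $\ee(Z^{-1}-a)^2\ge b(\beta)^2/(2n)$. \qed

\subsection{Proof of Lemma \ref{lip}}
If $s<(1-q)/2$, the claim holds with the constant $4/(1-q)$, because its left side is at most $2$. It is therefore enough to bound the gradient of $M_{\mu,s}(u)$ on the strip $(1-q)/2\le s\le1$. Let $X$ have the law $M_{\mu,s}$, whose density is proportional to $w(t)e^{-(t-\mu)^2/(2s)}$. Differentiating under the integral sign, we find
\[
\frac{\partial M_{\mu,s}(u)}{\partial\mu}=\frac{\cov\bigl(u(X),X-\mu\bigr)}{s},\qquad
\frac{\partial M_{\mu,s}(u)}{\partial s}=\frac{\cov\bigl(u(X),(X-\mu)^2\bigr)}{2s^2}.
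\]
For any integrable $V$ we have $|\cov(u(X),V)|\le2\ee|V|$, and by \eqref{mix} we have $\ee(X-\mu)^2=s+\beta^2s^2\le1+\beta^2$. Hence both derivatives are bounded on the strip by a constant depending only on $\beta$ and $q$. \qed

\end{document}
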